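\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\SW}{\mathsf{sw}}
\newcommand{\SE}{\mathsf{se}}
\newcommand{\NW}{\mathsf{nw}}
\newcommand{\NE}{\mathsf{ne}}
\newcommand{\sB}{\mathsf{b}}
\newcommand{\sT}{\mathsf{t}}
\newcommand{\sL}{\mathsf{l}}
\newcommand{\sR}{\mathsf{r}}
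\newcommand{\defn}[1]{\textbf{#1}}

\begin{document}

\title{Aperiodic Wang tiles that satisfy no equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The labels of the Kari--Culik tiles satisfy multiplicative equations, and those of the metallic mean tiles satisfy additive ones. Labb\'e asked whether an aperiodic set of Wang tiles can be of neither kind. We construct one that satisfies no nontrivial equation in any group, even after recoding. Its Wang shift is aperiodic, minimal and uniquely ergodic, and every continuous cocycle with values in a discrete group is cohomologous to a homomorphism. In particular, the tilings have no stripes, no grid of macro-tiles and no rotation factor. More generally, the equations can be prescribed: for every finitely presented group $G$, there is an aperiodic, minimal, uniquely ergodic Wang shift whose cocycles are classified by the homomorphisms defined on $G\times\Z^2$. The tilings are made of nested squares of all integer sizes, which can slide along the walls that separate them. The construction is explicit and uses no Turing machine.
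\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finite set of Wang tiles is aperiodic when it tiles the plane and no tiling is invariant under a nonzero translation. Three explanations of this phenomenon have emerged since Berger's first example. The tiles may force a hierarchy of grids \cite{Ber66,Rob71,Moz89,DRS12}. They may code an irrational rotation of a torus, as the Jeandel--Rao tiles do \cite{JR21,Lab21}. Or they may perform an arithmetic operation from one row to the next \cite{Kar96,Cul96}.

Labb\'e showed that these explanations overlap: his metallic mean tiles are self-similar, code a rotation and satisfy arithmetic equations \cite{Lab24}. He asked whether there is an aperiodic set that is neither multiplicative, like those of Kari and Culik, nor additive, like the metallic mean sets \cite[Question~1]{Lab24}. Since then, Kari, Labb\'e and Mostert \cite{KLM26} have deduced the non-periodicity of the Ammann, Penrose and metallic mean tiles from additive equations, and have built such tiles for every real quadratic field. One may therefore suspect that some arithmetic is hidden in every aperiodic set. We show that this is false.

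\subsection*{Equations in a group}
Replace the horizontal and the vertical labels of a set of Wang tiles by elements of a group $\Gamma$. We call this replacement an \defn{equation} if the bottom, right, left and top labels of every tile satisfy
\begin{equation}\label{eq:tile}
    b\,r=\ell\,t .
\end{equation}
The idea goes back to Conway and Lagarias \cite{CL90}. The product of the labels along a path then depends only on its endpoints, which is what makes the equation useful on large rectangles.

Kari's relation $qt+\ell=b+r$ is \eqref{eq:tile} in the affine group: send a horizontal label $t$ to $z\mapsto z+t$ and a vertical label $\ell$ to $z\mapsto qz+\ell$. The system satisfied by the $n$-th metallic mean tiles is \eqref{eq:tile} in the nilpotent group $\Q^4\times\Q$ with product
\[
    (u,z)(u',z')=(u+u',\;z+z'+u_1u'_4-u_2u'_3).
\]
Here a label $(v_0,v_1,v_2)$ is sent to $(u,\frac{v_2-v_1}{n})$, with $u=(1,v_0,0,0)$ on horizontal edges and $u=(0,0,1,v_0)$ on vertical ones.

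Every set of tiles satisfies some equations for no reason. One may send all horizontal labels to $\alpha$ and all vertical labels to an element $\beta$ commuting with $\alpha$, and then modify the labels by a gauge change at the vertices. Such equations are \defn{trivial}. We also allow the tiles to be recoded first, for instance by letting each one record its neighbors. Equations are then the same as continuous cocycles with values in a discrete group; see Section~\ref{sec:prelim}.

All three explanations of aperiodicity produce nontrivial equations. In a hierarchy of grids, one counts the grid lines of a given level crossed by a path. In the coding of a rotation, one counts the turns made around the torus. A set of tiles with only trivial equations must escape all three.

\subsection*{Earlier work on cocycles}
Cocycles and fundamental groups of two-dimensional subshifts were studied by Geller and Propp \cite{GP95} and by Schmidt \cite{Sch95,Sch98}, who introduced fundamental cocycles; see \cite{Tho26} for recent work on tilings by rectangles. Triviality of all cocycles is usually derived from a strong gluing property, as for full shifts \cite{Sch95,CJ17}. An infinite minimal shift has no such property. Paviet Salomon and Vanier \cite{PV23} realized every finitely presented group as the projective fundamental group of a shift of finite type, but their shifts are neither minimal nor aperiodic.

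On the minimal side, Giordano, Putnam and Skau \cite{GPS09} conjectured that free minimal $\Z^2$-actions on the Cantor set always carry integer cocycles of small nonzero mean. Clark and Sadun \cite{CS17} disproved this with a subshift on which all integer cocycles have integer mean. This is the closest result to ours that we know. Their subshift is defined by a fusion rule rather than by matching rules, and their theorem concerns integer coefficients.

\subsection*{This article}
We cut a square of any large integer size into equal smaller squares separated by thin walls, and we repeat. The number of pieces depends on the position of the square in its parent. The possible numbers are multiplicatively independent, so the two sides of a long wall become independent of each other and can be slid by one unit. Sliding forces every cocycle to be constant along walls.

The main difficulty is to enforce this structure by matching rules without creating new equations. If the rules draw recognizable closed curves, the number of curves surrounding a point defines a cocycle. We therefore let walls keep their labels through crossings, and we let every signal also run into a dead end. The rules must still force the structure although some signals are false. They must also admit no limit configuration that would destroy minimality.

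Several ingredients have antecedents. Signals in nested squares come from \cite{Rob71,Moz89}, and incommensurable scales from \cite{Sad98,SS21}. Our dead ends resemble the slots with which Durand and Romashchenko obtain minimality \cite{DR21}. Drawing the relations of a group in a tiling is the method of \cite{PV23}.

\subsection*{Structure of the article}
Section~\ref{sec:main} states the results and Section~\ref{sec:prelim} contains two general lemmas. The tiles are defined in Section~\ref{sec:tiles}, and their tilings are described in Section~\ref{sec:parents}. Section~\ref{sec:minimal} proves minimality and unique ergodicity. Section~\ref{sec:cocycles} computes the cocycles. The remaining results are deduced in Section~\ref{sec:consequences}, and Section~\ref{sec:open} lists open questions.

\section{Statements of the main results}\label{sec:main}

We write $\Omega_\Tcal$ for the Wang shift of a set of tiles $\Tcal$. Throughout, cocycles are continuous and take their values in a discrete group.

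\subsection*{Tiles without equations}

\begin{maintheorem}\label{thm:A}
There is a finite set $\Tcal$ of Wang tiles such that $\Omega_\Tcal$ is aperiodic, minimal and uniquely ergodic, and every cocycle on $\Omega_\Tcal$ is cohomologous to a homomorphism.
\end{maintheorem}

By minimality, no equation can be gained by passing to a subshift. The next statement spells out that these tiles are neither additive nor multiplicative, however they are recoded.

\begin{maintheorem}\label{thm:B}
Let $X$ be any Wang shift conjugate to the one in Theorem~\ref{thm:A}.
\begin{enumerate}[\rm(i)]
\item $X$ has no nonconstant continuous eigenfunction. No configuration of $X$ codes an orbit of a toral $\Z^2$-rotation through a finite polytopal partition.
\item A locally constant function on $X$ that is invariant under the horizontal shift, or under the vertical shift, is constant.
\item If the labels are replaced by integer vectors with $t+\ell=b+r$, then the average top label is the same integer vector on every row of every configuration.
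\item Suppose that the labels are replaced by real numbers with $qt+\ell=b+r$, where $q\neq0$ depends on the tile and is constant along rows. Then $q$ is constant on $X$, all rows have the same average top label $a$, and $qa=a$.
\end{enumerate}
\end{maintheorem}

Part (i) excludes labels given by floors of linear forms on a torus, as in \cite{Lab24}. Part (ii) excludes the stripes of \cite{KLM26}. It also excludes every locally recognizable grid of rectangular macro-tiles other than the unit grid.

\subsection*{Tiles with prescribed equations}
Theorem~\ref{thm:A} is the case $G=1$ of the following result.

\begin{maintheorem}\label{thm:C}
From a finite presentation of a group $G$ one can compute a finite set $\Tcal$ of Wang tiles with the following properties.
\begin{enumerate}[\rm(i)]
\item $\Omega_\Tcal$ is aperiodic, minimal and uniquely ergodic.
\item There is a cocycle $c_G$ on $\Omega_\Tcal$ with values in $G$ such that, for every group $\Gamma$, every cocycle with values in $\Gamma$ is cohomologous to
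\[
    (x,v)\mapsto\pi\big(c_G(x,v),v\big)
\]
for a homomorphism $\pi:G\times\Z^2\to\Gamma$, which is unique up to conjugation in $\Gamma$.
\end{enumerate}
\end{maintheorem}

Finite presentability is necessary for (ii); see Remark~\ref{rem:fp}.

\begin{maintheorem}\label{thm:D}
No algorithm decides whether the Wang shift of a given set of tiles has a nontrivial cocycle, even if this shift is promised to be aperiodic, minimal and uniquely ergodic.
\end{maintheorem}

\section{Preliminaries on Wang shifts and cocycles}\label{sec:prelim}

\subsection{Cocycles}
The shift acts on configurations by $(\sigma^vx)_u=x_{u+v}$, and $e_1,e_2$ is the standard basis of $\Z^2$. We draw the symbol $x_u$ on the unit square with lower left corner $u$. We use two standard facts. Every shift of finite type on $\Z^2$ is conjugate to a Wang shift that can be computed from it. If it contains a periodic configuration, then it contains one with two independent periods.

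Let $X$ be a subshift and $\Gamma$ a discrete group. A \defn{cocycle} is a continuous map $c:X\times\Z^2\to\Gamma$ with
\[
    c(x,u+v)=c(x,u)\,c(\sigma^ux,v).
\]
Two cocycles are \defn{cohomologous} if $c(x,v)=\psi(x)c'(x,v)\psi(\sigma^vx)^{-1}$ for a continuous map $\psi:X\to\Gamma$. A cocycle is \defn{trivial} if it is cohomologous to a homomorphism $\Z^2\to\Gamma$. An equation defines a cocycle by multiplying the labels along a path from $0$ to $v$. Conversely, $c(x,e_1)$ and $c(x,e_2)$ depend on a bounded window, so every cocycle on a Wang shift comes from an equation for a recoded set of tiles.

\subsection{A sliding lemma}
In this subsection, ``almost all'' means all natural numbers outside a set of density zero. Call a homeomorphism $\sigma$ of a compact zero-dimensional metric space \defn{almost mixing} if it is minimal and, for all nonempty open sets $A,A'$, we have $A\cap\sigma^{-k}A'\neq\varnothing$ for almost all $k$.

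\begin{lemma}\label{lem:sliding}
Let $(U,\sigma)$ and $(V,\sigma)$ be almost mixing. Let $a:U\to\Gamma$, $b:V\to\Gamma$ and $g:U\times V\to\Gamma$ be continuous maps with
\[
    a(u)\,g(\sigma u,\sigma v)=g(u,v)\,b(v)\qquad(u\in U,\ v\in V).
\]
Then there are continuous maps $\phi,\phi'$ and elements $\alpha,\alpha'\in\Gamma$ with
\[
    \phi(u)a(u)\phi(\sigma u)^{-1}=\alpha,\qquad \phi'(v)b(v)\phi'(\sigma v)^{-1}=\alpha'.
\]
For any such choice, $\gamma=\phi(u)g(u,v)\phi'(v)^{-1}$ is constant and $\alpha\gamma=\gamma\alpha'$.
\end{lemma}

\begin{proof}
Put $a_k(u)=a(u)a(\sigma u)\cdots a(\sigma^{k-1}u)$, and define $b_k$ likewise. Choose nonempty clopen sets $A,A'$ such that $g$ equals a constant $g_0$ on $A\times A'$. If $u\in A\cap\sigma^{-k}A$ and $v\in A'\cap\sigma^{-k}A'$, then $a_k(u)=g_0b_k(v)g_0^{-1}$. So for almost all $k$, the map $a_k$ takes exactly one value $w_k$ on $A\cap\sigma^{-k}A$.

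Now fix any $k\geq0$ and $u\in A\cap\sigma^{-k}A$. Let $C\subset A\cap\sigma^{-k}A$ be an open neighborhood of $u$ on which $a_k$ is constant. For almost all $l$, the set $C\cap\sigma^{-k-l}A$ is nonempty, whence
\begin{equation}\label{eq:w}
    w_{k+l}=a_k(u)\,w_l\qquad\text{for almost all }l.
\end{equation}
Apply this to two consecutive values $k_0,k_0+1$, with points $u_0,u_1$. We get $w_{l+1}=\alpha w_l$ for almost all $l$, where $\alpha=a_{k_0}(u_0)^{-1}a_{k_0+1}(u_1)$. Hence $w_{k+l}=\alpha^kw_l$ for almost all $l$, and \eqref{eq:w} gives $a_k(u)=\alpha^k$ whenever $u,\sigma^ku\in A$. For arbitrary $u$, choose $k\geq0$ with $\sigma^ku\in A$ and set $\phi(u)=\alpha^ka_k(u)^{-1}$. This is independent of $k$, is continuous, and has the required property. The map $\phi'$ is obtained symmetrically.

Finally, $\gamma(\sigma^ku,\sigma^kv)=\alpha^{-k}\gamma(u,v)\alpha'^k$. Suppose that $\gamma$ equals $\gamma_1$ and $\gamma_2$ on nonempty open product sets $C_1$ and $C_2$. For almost all $k$, the image of $C_1$ under $\sigma^k\times\sigma^k$ meets both $C_1$ and $C_2$. Thus $\gamma_1=\alpha^{-k}\gamma_1\alpha'^k=\gamma_2$.
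\end{proof}

\subsection{Independent moduli}

\begin{lemma}\label{lem:moduli}
Let $k\geq9$ and $m_c=2^c3^{k-c}$ for $0\leq c\leq8$.
\begin{enumerate}[\rm(i)]
\item If $c_1,\dots,c_q$ are distinct and $u_i,n_i$ are positive integers, there are $t,f_1,\dots,f_q\in\N$ with $\lfloor t/(u_im_{c_i}^{f_i})\rfloor=n_i$ for every $i$.
\item If $c\neq c'$ and $u,n$ are positive integers, then for every large $N$ there are $f,f'\geq1$ with $\lfloor N/(um_c^fm_{c'}^{f'})\rfloor=n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The number $\log3/\log2$ is transcendental by the Gelfond--Schneider theorem. The rational functions $1/(c+(k-c)X)$ have distinct poles, so the numbers $1/\log m_c$ are linearly independent over $\Q$. We need $\log t$ to be large and to lie in $[\log(u_in_i),\log(u_in_i+u_i))$ modulo $\log m_{c_i}$, for each $i$. By Kronecker's theorem, the real numbers satisfying these congruences contain intervals of a fixed positive length arbitrarily far away. A distant such interval contains the logarithm of an integer.

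(ii) As $\log m_c/\log m_{c'}$ is irrational, the gaps of the set $\{f\log m_c+f'\log m_{c'}:f,f'\geq1\}$ tend to zero at infinity.
\end{proof}

\section{The tiles}\label{sec:tiles}

Fix a finite presentation $G=\langle\Acal\mid\Rcal\rangle$ whose relations have the form $ab=c$ with $a,b,c\in\Acal$. Any finite presentation can be put into this form by adding generators. For Theorem~\ref{thm:A}, both $\Acal$ and $\Rcal$ are empty. Fix $k\geq9$ with $2^k\geq20+3|\Acal|+3|\Rcal|$. Let $m_0,\dots,m_8$ be as in Lemma~\ref{lem:moduli}, and let $M=m_0$ be the largest of them.

\subsection{Names and states}
Consider an array of \defn{cells} $(i,j)$, $0\leq i,j<m$, where $m$ is one of the moduli and $i$ is the column. An index has \defn{type} $-$ if it is $0$, type $+$ if it is $m-1$, and type $\circ$ otherwise. The \defn{class} of a cell is the pair of the types of its indices. There are the interior class $(\circ,\circ)$, four edge classes, and four corner classes
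\[
    \SW=(-,-),\qquad\SE=(+,-),\qquad\NW=(-,+),\qquad\NE=(+,+).
\]
The \defn{name} of a cell is $(i,j)$ if the cell is interior, and is its class otherwise.

A \defn{state} is a pair of names $s=(d,d')$. We regard $d$ as a value carried by the rising diagonal of a square, and $d'$ as a value carried by the falling diagonal. Put $\varepsilon(\SW)=\varepsilon(\SE)=1$, $\varepsilon(\NW)=\varepsilon(\NE)=2$, and $\varepsilon=0$ on all other names. The \defn{modulus} of $s$ is
\[
    m(s)=m_{3\varepsilon(d)+\varepsilon(d')}.
\]
In the array of size $m(s)$, the cell $(i,j)$ with name $p$ receives the state
\begin{equation}\label{eq:child}
    s_{ij}=
    \begin{cases}
        (d,p)&\text{if }p\in\{\SW,\NE,(2,2)\},\\
        (p,d')&\text{if }p\in\{\SE,\NW,(4,4)\},\\
        (p,p)&\text{otherwise.}
    \end{cases}
\end{equation}
Thus the corner cells pass the two values on to the corners of the square. The cells $(2,2)$ and $(4,4)$ are the \defn{decoys}; they lead the values into dead ends.

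Let $E=((\circ,-),(\circ,-))$ be the state of the bottom edge cells, and let $\Sigma$ be the finite set of states obtained from $E$ by iterating \eqref{eq:child}. From now on, states belong to $\Sigma$. Every state leads to $E$, and hence to every other state.

We select some groups of cells in row $10$, called \defn{islands}, starting in column $10$ and leaving one cell between consecutive islands. For each $a\in\Acal$ there is an island made of one cell of \defn{height} $a$. For each relation $ab=c$ there is an island made of two adjacent cells, of height $a$ on the left and $c$ on the right. All other cells have height $1$. This defines $\eta(i,j)\in G$.

\subsection{Blocks}
For $s\in\Sigma$ and $n\geq2$, the \defn{block} $B(s,n)$ is a labeled dissection of a square of side $n-1$. We call $n$ its \defn{pitch}. If $n<2m(s)$, the block is a single piece, called a \defn{leaf}, with label $(s,n)$.

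Otherwise, write $m=m(s)$ and $n=mt+r$ with $0\leq r<m$. Cut the square by $m-1$ vertical and $m-1$ horizontal \defn{walls}, numbered from $1$ starting at the left and at the bottom. The two walls numbered $7$ have thickness $1+r$, and the others have thickness $1$. Since
\[
    m(t-1)+(m-1)+r=n-1,
\]
we can do this so that $m^2$ squares of side $t-1$ remain. The square $(i,j)$ is filled with the \defn{child} $B(s_{ij},t)$. The \defn{descendants} of a block are the block itself, its children, their children, and so on.

The walls form the \defn{grid} of the block; see Figure~\ref{fig:grid}. Vertical wall $i$ and horizontal wall $j$ meet in a \defn{cross}, labeled by $(i,j)$ and by its dimensions. The crosses cut each wall into $m$ \defn{segments}, which have types $-,\circ,\dots,\circ,+$ from left to right or from bottom to top. A segment has two \defn{faces}, parallel to its wall, and two \defn{ends}. Segments of type $-$ and $+$ are \defn{stems}. The left or bottom end of a stem of type $-$ is \defn{loose}, and so is the right or top end of a stem of type $+$.

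The label of a segment records its direction, type and thickness. A segment of type $\circ$ has three more entries.
\begin{itemize}
\item Its \defn{tag} is the number of its wall if this number is $2,3,4$ or $5$, and is $0$ otherwise.
\item Its \defn{message} is $s$ on the vertical walls $1,2,4,6,m-1$ and on the horizontal walls $1,6$. It is blank on the other walls.
\item Its \defn{jump} is the symbol $b$ if it separates the two cells of the island of a relation $ab=c$. Otherwise, it is $a$ on the left of or below an island cell of height $a$, and $a^{-1}$ on the right of or above such a cell. All remaining jumps are $1$.
\end{itemize}

\begin{figure}[h]
\begin{tikzpicture}[scale=.9]
\draw[dashed] (0,0) rectangle (5,5);
\foreach \i in {1,...,4}{
  \draw[line width=2.5pt,gray!50] (\i,0)--(\i,5) (0,\i)--(5,\i);}
\foreach \i in {1,...,4}{
  \draw[line width=2.5pt] (\i,1)--(\i,4) (1,\i)--(4,\i);}
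\draw[red,thick] (0,0)--(1,1) (4,4)--(5,5);
\draw[blue,thick] (0,5)--(1,4) (4,1)--(5,0);
\node[red,left] at (0,0) {$d$};   \node[red,right] at (5,5) {$d$};
\node[blue,left] at (0,5) {$d'$}; \node[blue,right] at (5,0) {$d'$};
\end{tikzpicture}
\caption{A schematic grid, with stems in gray. The corner cells carry the values of the parent. Actual grids have more cells; decoys and islands are not shown.}
\label{fig:grid}
\end{figure}

The \defn{junctions} of a grid are its crosses and its loose ends. Four cells have a corner at a cross, and two have a corner at a loose end. Each of these corners is a \defn{port}, whose value is that of the diagonal of the cell ending there. The \defn{picture} of a cross consists of its label, the labels of its four arms and its four port values. The picture of a loose end consists of the label of the stem and its two port values.

A port is \defn{free} if it lies between two stems at a cross, or is an end of the rising diagonal of the cell $(2,2)$, or is an end of the falling diagonal of the cell $(4,4)$. Other ports are \defn{honest}. Whether a port is free can be read from the picture, and the value of an honest port is the name of its cell.

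\subsection{The matching rules}
Consider dissections of the plane into leaves, crosses and segments, with integer vertices and with labels that appear in blocks. The label fixes the dimensions of a piece, except for the length of a segment. This length is arbitrary and may be infinite in one or both directions. We impose three rules.
\begin{enumerate}[(R1)]
\item Each side of a leaf is contained in a face of a segment. Each face is covered by sides of leaves and loose ends of stems.
\item Each side of a cross is a non-loose end of a segment, and each non-loose end is a side of a cross. Each loose end lies in the interior of a face of a perpendicular segment, forming a \defn{T-junction}. The four angles at a cross and the two angles at a T-junction are occupied by corners of leaves, and every corner of a leaf arises in this way.
\item The picture of each cross and of each T-junction, with port values read from these leaves, appears in the grid of some block.
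\end{enumerate}
The picture of a T-junction does not include the label of the segment on which the stem ends.

Mark each unit square with the label of its piece, its position in the directions in which the size of the piece is fixed, and the set of its sides lying on the boundary of the piece. The alphabet is finite and the rules are local. We obtain a shift of finite type $\Omega$, computable from the presentation of $G$. Blocks obey the rules away from their boundary, so $\Omega$ is nonempty. We let $\Tcal$ be a set of Wang tiles with $\Omega_\Tcal$ conjugate to $\Omega$, and we work with $\Omega$.

\section{Every block has a parent}\label{sec:parents}

Fix $x\in\Omega$. A block \defn{occurs} in $x$ if its pieces, suitably translated, are pieces of $x$. By induction, using (R1), (R2) and \eqref{eq:child}, each side of such a block is contained in a single face. Each of its corners is a port of a junction, whose value is that of the corresponding diagonal of the block.

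Given a class $(a,b)$, call the left side of a square \defn{outer} if $a=-$, the right side if $a=+$, the bottom side if $b=-$, and the top side if $b=+$. The other sides are \defn{shared}. An occurrence of a block \defn{has class} $(a,b)$ if:
\begin{enumerate}[(a)]
\item its shared horizontal sides lie along segments of type $a$, and its shared vertical sides along segments of type $b$;
\item two adjacent shared sides meet at a cross;
\item where a shared side meets an outer side, the segment along the first has its loose end on the segment along the second.
\end{enumerate}
The shared sides are then exactly the sides that fill a whole face. In particular, the class is unique.

\begin{lemma}\label{lem:class}
Every occurrence of a block has a class. If this is a corner class, it is the value of the diagonal joining the two corners of kind {\rm(c)}.
\end{lemma}

\begin{proof}
Suppose that two adjacent corners are free ports. Both are at crosses, so the segment between them is not a stem. Both are therefore decoy ports, one on a rising and one on a falling diagonal. The first forces the tag of the segment to be $2$ or $3$, and the second forces it to be $4$ or $5$. This is impossible. Hence some diagonal has two honest ends.

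Let $(a,b)$ be the class of the name on this diagonal. By (R3), conditions (a)--(c) hold at its two ends. In particular (a) holds on all four sides. Consider one of the other two corners. If both sides there are shared, the types of the two segments do not allow a loose end at this corner, so it is at a cross. If both are outer, there is nothing to check. This settles the interior class and the corner classes.

For an edge class, one end of the second diagonal is at a cross, between a stem and a segment of type $\circ$. This port is honest, with value $(a,b)$. At the other end, the shared side lies along a stem whose type does not allow it to meet a cross there. So this end is at a T-junction. It is honest and has the value $(a,b)$, which gives (c).
\end{proof}

\begin{proposition}\label{prop:parent}
Every block occurring in $x$ is a child of a block occurring in $x$.
\end{proposition}

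\begin{proof}
Call a counterexample an \emph{orphan}, and let $t$ be the least pitch of an orphan.

\emph{Neighbors.} Let $B$ be an orphan of pitch $t$, and let $e$ be the segment along one of its shared sides. Among the blocks that have a side in the opposite face of $e$ and a corner at a chosen end of that face, take a largest one $B'$. It exists by (R2), and its pitch is at most $t$. Suppose that $B'$ is a child of $P$. If $e$ belongs to the grid of $P$, then $B$ is also a child of $P$. Otherwise a side of $P$ lies in the same face of $e$ and reaches the same end, contrary to the choice of $B'$. So $B'$ is an orphan. Its pitch is then $t$, and its side along $e$ is shared.

\emph{The array.} Starting from $B$ and crossing shared sides repeatedly, we obtain a family of orphans of pitch $t$. By (a), horizontal neighbors have the same second type and vertical neighbors have the same first type. By (b), adjacent shared sides meet at a cross, around which four members of the family are aligned. The family is therefore a rectangular array, possibly infinite, separated by walls made of segments and crosses. A row or column has type $-$ or $+$ exactly when it is the first or the last. No picture has two opposite stems, so there are at least three rows and three columns. By (R3), thickness, tag and message do not change along a wall, apart from the absence of the last two on stems.

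\emph{Labels of the crosses.} Number the walls of the array consecutively. The \emph{offset} of a cross is its label $(i,j)$ minus its position in this numbering. We claim that crosses at opposite corners of an interior member have the same offset. This is clear if both ports are honest, since they have the same value.

Suppose instead that the member has a free port, which must be a decoy port. Its other diagonal has honest ends, at two crosses with a common offset. Both indices of the cross at the free port lie in $\{2,3,4,5\}$, so they are the tags of its two walls. It shares one wall with each of the two honest corners, and so has their offset. The name on the honest diagonal is then $(2,2)$ or $(4,4)$. Thus all four walls have nonzero tags, and the same argument applies to the fourth corner. This proves the claim.

The offset is therefore constant on each of the two checkerboard classes of crosses. Labels are bounded, so the array is finite, and we may number its walls from $1$. A cross on the first vertical wall has a stem as its left arm, so its first index is $1$. The same holds for the first horizontal wall and the second index. Both checkerboard classes meet both walls. Hence all offsets are zero, and tags and jumps are those of a grid.

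\emph{The parent.} The walls carrying a message form a connected set, so by (R3) they all carry the same state $s=(d,d')$. The pictures at the lower right and upper left crosses show that there are $m(s)$ columns and $m(s)$ rows. Those at $(7,7)$ and $(7,1)$ show that the walls numbered $7$ have a common thickness $1+r$, with $r<m(s)$.

It remains to check the states of the members. One diagonal of each corner member is given by Lemma~\ref{lem:class}. Its other diagonal, and the two decoy diagonals, have an end at a cross on a wall carrying $s$. There (R3) gives them the value $d$ or $d'$ required by \eqref{eq:child}. Every remaining diagonal has an honest end at a cross, and so carries the name of its cell. The array is thus an occurrence of $B(s,m(s)t+r)$, and $B$ is one of its children. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:aperiodic}
The shift $\Omega$ is aperiodic.
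\end{corollary}

\begin{proof}
Every configuration contains a leaf, hence arbitrarily large blocks, hence finite segments of unbounded lengths. So none has two independent periods.
\end{proof}

A \defn{chain} is an infinite sequence of occurring blocks, each a child of the next. Its union is the plane, a half-plane or a quadrant.

\begin{proposition}\label{prop:shapes}
Every configuration of $\Omega$ has one of the following forms.
\begin{enumerate}[\rm(1)]
\item It is the union of a chain.
\item It has a bi-infinite segment. Each half-plane bounded by this segment is the union of a chain, or consists of an infinite stem and two quadrants that are unions of chains.
\item It consists of a cross, four infinite arms, and four quadrants that are unions of chains.
\end{enumerate}
\end{proposition}

\begin{proof}
If (1) fails, the boundary of the union of a chain lies along an infinite segment. No block contains part of such a segment, so a chain starting next to it stays next to it. If the chain starts at an end of the segment, it also keeps its corner there and fills a quadrant.

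Suppose that there is a bi-infinite segment. A chain next to it fills a half-plane or a quadrant. In the second case the corner is at a T-junction with an infinite stem, and a chain on the other side of the stem fills the other quadrant. This is (2).

Otherwise, take the end of an infinite segment. There are quadrants on both sides of the segment. The end is not at a T-junction, as the transverse segment would be bi-infinite. So it is at a cross whose two neighboring arms are infinite. Repeating the argument for them gives (3).
\end{proof}

\section{Minimality and unique ergodicity}\label{sec:minimal}

By \eqref{eq:child}, all proper descendants at the lower left corner of a block of state $(d,d')$ have state $(d,\SW)$. At the other corners the states are $(d,\NE)$, $(\SE,d')$ and $(\NW,d')$. We call these \defn{corner states}. Each depends only on the corner and on its port value. We will often use that $\lfloor\lfloor n/m\rfloor/m'\rfloor=\lfloor n/(mm')\rfloor$.

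\begin{lemma}\label{lem:junction}
Fix a state $s$, a residue $r<m(s)$, a junction of the corresponding grid, and an integer $n_i\geq2$ for each of its ports. Then there is $t$ such that $B(s,m(s)t+r)$ has, at each of these ports, a descendant with the corner state and with pitch $n_i$.
\end{lemma}

\begin{proof}
Honest ports at crosses never carry corner names, and a cross has at most one free port. At a loose end, at most one of the two cells is a corner cell. So at most one port value at the junction is a corner name.

The values of $\varepsilon$ on the four kinds of corner states are
\[
    (\varepsilon(d),1),\qquad(\varepsilon(d),2),\qquad(1,\varepsilon(d')),\qquad(2,\varepsilon(d')),
\]
where $d$ or $d'$ is the value of the port concerned. Two of these pairs can agree only if both port values are corner names. Hence the corner states at the junction have distinct moduli. Apply Lemma~\ref{lem:moduli}(i), with $u_i$ the moduli of the adjacent cells.
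\end{proof}

Let $H_\sB$ be the space of restrictions to the upper half-plane of configurations in which $\R\times\{0\}$ is the upper face of a segment. It is compact, and the horizontal shift acts on it. The subscript indicates that the segment lies along the bottom side; we define $H_\sT$, $H_\sL$, $H_\sR$ similarly. The rules neither connect the two faces of a segment nor compare its label with what lies along them. Therefore:
\begin{equation}\label{eq:glue}
\parbox{.85\textwidth}{any element of $H_\sT$ and any element of $H_\sB$, placed on the two sides of a bi-infinite horizontal segment with any label, form a configuration of $\Omega$.}
\end{equation}

A \defn{floor pattern} is the restriction of an element of $H_\sB$ to a rectangle resting on the boundary line. Statement \eqref{eq:glue} and the next two lemmas have analogues for the other sides, with the same proofs.

\begin{lemma}\label{lem:floor}
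Every sufficiently large block has a given block $B(E,n)$ as a descendant along its bottom side. Consequently, every block is a descendant of all sufficiently large blocks, and every floor pattern appears along the bottom side of all sufficiently large blocks.
\end{lemma}

\begin{proof}
Start from $B(s,N)$. Pass successively to a bottom edge child, $f$ times to the lower left child, to a bottom edge child, $f'$ times to the lower right child, and to a bottom edge child. The result has state $E$ and pitch $\lfloor N/(m(s)M^2m_1^fm_3^{f'})\rfloor$. Lemma~\ref{lem:moduli}(ii) gives the first statement. Every block is a descendant of some $B(E,n)$ by the definition of $\Sigma$, which gives the second.

It remains to find a floor pattern along the bottom of some $B(E,n)$. We use Proposition~\ref{prop:shapes}(2). Suppose first that the half-plane has an infinite stem. Since $m(E)=M$ is the largest modulus, every picture of a T-junction appears in a grid of state $E$. The blocks of the two quadrants eventually have the corner states, so Lemma~\ref{lem:junction} applies.

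Suppose now that the half-plane is the union of a chain. If infinitely many of its blocks are bottom edge children, we are done. Otherwise, they are eventually lower left or lower right children, and both cases occur infinitely often. Then infinitely many have the state $(\SE,\SW)$. This is also the state of the lower right child of the lower left child of a block of state $E$.
\end{proof}

\begin{lemma}\label{lem:distance}
Let $s$ be a state and $P,P'$ floor patterns. Each of the following holds for a set of integers $\delta$ of density one.
\begin{enumerate}[\rm(i)]
\item $P$ appears along the bottom of some $B(s,n)$, at distance $\delta$ from its left side.
\item $P'$ and $P$ appear along the bottom of some $B(s,n)$, with $P$ at distance $\delta$ to the right of $P'$.
\end{enumerate}
Moreover, $H_\sB$ is almost mixing.
\end{lemma}

\begin{proof}
Choose $K\geq2M$ such that both patterns appear along the bottom of every block of pitch at least $K$. Consider the last descendant of pitch at least $K$ at the lower right corner of $B(s,n)$. Its pitch is less than $MK$. So it contains $P$ at a distance $n-u(n)$ from the left side of $B(s,n)$, where $u(n)$ is bounded and depends only on this descendant.

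For $n\leq N$, the depth of the descendant takes $O(\log N)$ values. At a given depth, its pitch is a bounded monotone function of $n$. Hence $u(n)$ changes $O(\log N)$ times for $n\leq N$, and $n-u(n)$ misses $O(\log N)$ integers up to $N$. This proves (i). For (ii), use the lower left corner in the same way to locate $P'$.

Every element of $H_\sB$ has arbitrarily large blocks along its boundary, so $H_\sB$ is minimal by Lemma~\ref{lem:floor}. The block $B(E,n)$ is a bottom edge child of $B(E,Mn)$. By iteration and compactness, it lies along the boundary of an element of $H_\sB$. Now apply (ii) with $s=E$.
\end{proof}

\begin{proposition}\label{prop:minimal}
Every finite pattern of $\Omega$ appears in a block, and $\Omega$ is minimal.
\end{proposition}

\begin{proof}
We follow Proposition~\ref{prop:shapes}. Case (1) is clear, and case (3) follows from Lemma~\ref{lem:junction}.

In case (2), suppose that the segment is horizontal, and enlarge the pattern to a rectangle that straddles it. Let $P^+$ and $P^-$ be the parts above and below it. Choose a grid containing a segment with the same label, and let $s^+,s^-$ be the corner states above and below its left end. By Lemma~\ref{lem:distance}(i) and its analogue for top sides, there are $\delta\geq1$ and $n^\pm$ such that $P^+$ and $P^-$ appear at the same distance $\delta$ from the left, along the bottom of $B(s^+,n^+)$ and along the top of $B(s^-,n^-)$. Lemma~\ref{lem:junction} places these two blocks at the left end of the segment.

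Finally, every configuration contains arbitrarily large blocks, and so contains all blocks by Lemma~\ref{lem:floor}.
\end{proof}

\begin{proposition}\label{prop:ue}
The shift $\Omega$ is uniquely ergodic.
\end{proposition}

\begin{proof}
Let $(s_j)$ be the irreducible Markov chain on $\Sigma$ that starts at $s$ and moves to the state of a uniformly chosen cell. Put $T_j=\sum_{i<j}\log m(s_i)$. A sequence of $j$ cells has probability $e^{-2T_j}$ and leads from pitch $n$ to pitch $\lfloor ne^{-T_j}\rfloor$. So the number of descendants of $B(s,n)$ equal to $B(s',n')$ is
\[
    n^2\,\mathbb{E}\sum_{j\,:\,s_j=s'}f(\log n-T_j),
    \qquad f(y)=e^{-2y}\,\mathbf{1}_{[\log n',\log(n'+1))}(y).
\]
The values of $T_j$ at the visits to $s'$ form a delayed renewal process whose increments have finite mean $\mu$. The chain has loops of lengths $\log m_1$ and $\log m_3$, so the increments are not contained in a lattice. By the key renewal theorem \cite[Chapter~XI]{Fel71}, the expectation tends to $\mu^{-1}\int f$ as $n\to\infty$, whatever $s$ is.

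Fix a large $K$. In a block of pitch $n\geq K$, the descendants $B(s',n')$ with $K\leq n'<m(s')K$ are disjoint. Every other point is within a bounded distance of one of them, so they cover all but a fraction $O(1/K)$ of the block. They are of finitely many kinds, each with a limiting frequency. Letting $K\to\infty$, we see that the frequency of any fixed pattern in $B(s,n)$ has a limit independent of $s$.

By Proposition~\ref{prop:minimal}, any sufficiently large square window of $\Omega$ is covered, up to a fraction $O(1/K)$, by disjoint blocks of pitch at least $K$. Thus pattern frequencies converge uniformly on $\Omega$.
\end{proof}

\section{Computation of the cocycles}\label{sec:cocycles}

\subsection{The cocycle $c_G$}
We assign a height $h_B(u)\in G$ to each unit square $u$ of a block $B$. In a leaf it is $1$. In the child $C$ in position $(i,j)$, it is $\eta(i,j)h_C(u)$. In a vertical segment, a horizontal segment or a cross of the grid, it is the height $\eta$ of the cell on the left, below, or on the lower left, respectively. By induction, $h_B=1$ along the boundary of $B$.

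It follows that $h_B(u)^{-1}h_B(u+e_1)$ can be read locally. It is the jump of a vertical segment if the step leaves that segment, the jump of the lower arm of a cross if the step leaves that cross, and $1$ otherwise. Here stems count as having jump $1$. Vertical steps are similar. Since every finite pattern appears in a block, these increments define a cocycle $c_G:\Omega\times\Z^2\to G$.

For the rest of this section, $c:\Omega\times\Z^2\to\Gamma$ is an arbitrary cocycle. In a given configuration $x$ we write $F(p)=c(x,p)$. Choose $R$ such that $c(x,e_1)$ and $c(x,e_2)$ depend only on the restriction of $x$ to $[-R+1,R-1]^2$.

\subsection{Along a segment}
In the configurations \eqref{eq:glue}, consider the horizontal lines at distance $R$ below and above the segment. The increments of $F$ along them define maps $a:H_\sT\to\Gamma$ and $b:H_\sB\to\Gamma$, independent of the label $\lambda$ of the segment. The increment from the lower line to the upper one defines a map $g$ as in Lemma~\ref{lem:sliding}. The lemma applies, by Lemma~\ref{lem:distance}.

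Doing the same for vertical segments, we obtain locally constant maps $\phi_\sB,\phi_\sT,\phi_\sL,\phi_\sR$ on the four spaces of half-planes, elements $\alpha_\sB,\alpha_\sT,\beta_\sL,\beta_\sR\in\Gamma$, and one element $\gamma_\lambda$ for each label, such that
\begin{equation}\label{eq:intertwine}
    \alpha_\sT\gamma_\lambda=\gamma_\lambda\alpha_\sB\quad(\lambda\text{ horizontal}),\qquad
    \beta_\sR\gamma_\lambda=\gamma_\lambda\beta_\sL\quad(\lambda\text{ vertical}).
\end{equation}

All the identities provided by the lemma involve windows of a bounded size. By compactness, there is $L$, larger than this size and than $2R$, such that they hold along any segment, at distance at least $L$ from its ends. For such a lattice point $p$ on the upper face of a horizontal segment, put
\[
    F_\sB(p)=F(p+Re_2)\,\phi_\sB^{-1},
\]
where $\phi_\sB$ is evaluated on the pattern above $p$. Then $F_\sB(p+e_1)=F_\sB(p)\alpha_\sB$. If the segment is longer than $2L$, we use this equation to extend $F_\sB$ to the whole face. Define $F_\sT,F_\sL,F_\sR$ in the same way; the subscript is always the side of a block that may lie in the face. Across a segment of label $\lambda$ and thickness $\theta$ we have
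\begin{equation}\label{eq:across}
    F_\sB(p+\theta e_2)=F_\sT(p)\gamma_\lambda
    \qquad\text{or}\qquad
    F_\sL(p+\theta e_1)=F_\sR(p)\gamma_\lambda .
\end{equation}
This holds far from the ends by the definition of $\gamma_\lambda$, and then everywhere by \eqref{eq:intertwine}.

\subsection{Around a corner}
Call a block \defn{large} if its pitch is at least $5L$, and \defn{very large} if its pitch is at least $5LM$. Each side of a large block carries one of the four functions. At a corner $p$ of kind $\omega\in\{\SW,\SE,\NW,\NE\}$, let $\kappa_\omega\in\Gamma$ be defined by
\[
    F_{\text{vertical side}}(p)=F_{\text{horizontal side}}(p)\,\kappa_\omega .
\]
This element can be computed along a path inside the block joining the middles of the two sides. So it depends only on the block, and not on its surroundings. It is also unchanged when the block is replaced by a large descendant at the same corner, because the two faces are the same. We write $\kappa_\omega(d,n)$ for its value on the large block of pitch $n$ with the corner state of port value $d$. Every corner element of a very large block is of this form.

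\begin{lemma}\label{lem:corner}
For each $\omega$, the element $\kappa_\omega(d,n)$ depends neither on $d$ nor on $n$.
\end{lemma}

\begin{proof}
Going around a cross with \eqref{eq:across} gives a relation in which each of its four corner elements, and the element $\gamma_\lambda$ of each arm, appears once. So any one corner element is determined by the other three and by the labels of the arms. By Lemma~\ref{lem:junction}, the four pitches can be chosen independently.

At the cross $(3,3)$, no arm carries a message and three ports are honest. The only part of the picture that depends on the state $(d,d')$ of the grid is the value $d$ at the upper right corner of the decoy $(2,2)$. Keeping the other three pitches fixed, we find that $\kappa_\NE(d,n)$ is constant. The cross $(5,4)$ shows in the same way that $\kappa_\SE(d',n)$ is constant.

The crosses $(2,2)$ and $(4,5)$, in a grid of fixed state, show that $\kappa_\SW(d,n)$ and $\kappa_\NW(d',n)$ do not depend on $n$. Going around the boundary of a very large block of fixed pitch gives a relation between its four corner elements, in which $\kappa_\SW$ and $\kappa_\NW$ now determine each other. The states $(d,\SW)$ show that $\kappa_\SW$ does not depend on $d$. The states $(\SE,d')$ show that $\kappa_\NW$ does not depend on $d'$.
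\end{proof}

Multiplying $\phi_\sL$, $\phi_\sR$ and $\phi_\sT$ on the left by constants, we may assume that
$\kappa_\SW=\kappa_\SE=\kappa_\NW=1$.

\begin{lemma}\label{lem:chi}
There is a homomorphism $\chi:\Z^2\to\Gamma$ with the following property. For every very large block $C$ occurring in $x$, there is $z_C\in\Gamma$ such that the functions on all four sides of $C$ equal $p\mapsto z_C\chi(p)$.
\end{lemma}

\begin{proof}
Consider a vertical stem of type $-$, with label $\lambda$ and thickness $\theta$, between two very large cells. Their bottom sides lie in one face, so \eqref{eq:across} gives $\gamma_\lambda=\alpha_\sB^\theta$. Both $\theta=1$ and $\theta=2$ occur. By \eqref{eq:intertwine},
\[
    \beta_\sL=\alpha_\sB^{-1}\beta_\sR\alpha_\sB=\alpha_\sB^{-2}\beta_\sR\alpha_\sB^2 .
\]
Hence $\beta_\sL=\beta_\sR=:\beta$ commutes with $\alpha:=\alpha_\sB$. For a horizontal stem of type $-$ and thickness $1$ we similarly get $\gamma_\lambda=\beta$, so $\alpha_\sT=\alpha$. Put $\chi(i,j)=\alpha^i\beta^j$. Going around $C$ now gives $\kappa_\NE=1$, and the lemma follows.
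\end{proof}

\subsection{Across a grid}

\begin{lemma}\label{lem:grid}
There is a homomorphism $\rho:G\to\Gamma$, whose image commutes with that of $\chi$, such that $z_C=z_B\,\rho(\eta(i,j))$ whenever $C$ is a very large child of $B$ in position $(i,j)$.
\end{lemma}

\begin{proof}
A child on the boundary of $B$ has a side in the same face as $B$, so it has $z_C=z_B$.

Let $C$ and $C'$ be neighboring children, with $C'$ on the right or above, separated by a segment of label $\lambda$ and thickness $\theta$. Put $\rho_\lambda=\alpha^{-\theta}\gamma_\lambda$ if the segment is vertical, and $\rho_\lambda=\beta^{-\theta}\gamma_\lambda$ if it is horizontal. By \eqref{eq:intertwine}, $\rho_\lambda$ commutes with $\beta$ in the first case and with $\alpha$ in the second. By \eqref{eq:across},
\begin{equation}\label{eq:z}
    z_{C'}=z_C\,\chi(q)\rho_\lambda\chi(q)^{-1}
\end{equation}
for every lattice point $q$ on the side of $C'$ along the segment.

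We claim that $\rho_\lambda=1$ for every label of type $\circ$ with jump $1$. Suppose that $\lambda$ is vertical. It appears in row $1$ of a wall $i$ with $1<i<m-1$, because the labels of the first and last walls also appear on wall $6$. The cells $(i-1,0)$ and $(i,0)$ have the same $z$. The two horizontal segments above them have the same label and lie at the same level. By \eqref{eq:z}, the cells $(i-1,1)$ and $(i,1)$ also have the same $z$, so $\rho_\lambda=1$. The horizontal case is the same, since the labels of the first and last horizontal walls appear on walls $6$ and $8$. Thus $z_C=z_B$ for all cells outside the islands.

Enter the island of a generator $a$ from the left and from below, and take for $q$ its lower left corner. Equation~\eqref{eq:z} shows that the vertical and the horizontal label with jump $a$ have the same element $\rho(a)$. It commutes with both $\alpha$ and $\beta$. Entering from below, we see that every island cell of height $a$ has $z_C=z_B\rho(a)$. The middle segment of the island of a relation $ab=c$ then gives $\rho(a)\rho(b)=\rho(c)$. So $\rho$ extends to $G$.
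\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Part (i) consists of Corollary~\ref{cor:aperiodic} and Propositions~\ref{prop:minimal} and~\ref{prop:ue}.

For (ii), put $\pi(g,v)=\rho(g)\chi(v)$. Write $q_C$ for the lower left corner of a block $C$. By Lemma~\ref{lem:grid} and induction,
\begin{equation}\label{eq:descendant}
    z_C=z_B\,\rho(h_B(q_C))
\end{equation}
for every very large descendant $C$ of $B$.

Fix a very large block $B_0$. It can occur inside another block only as a descendant, since a grid is recovered from any of its crosses by following arms. For an occurrence $C$ of $B_0$ in $x$, put
\[
    \psi(x)=z_C\,\rho(c_G(x,q_C))^{-1}.
\]
For two occurrences $C$ and $C'$, the elements $z_C^{-1}z_{C'}$ and $c_G(x,q_C)^{-1}c_G(x,q_{C'})$ are determined by a finite pattern of $x$. This pattern appears in a block, so \eqref{eq:descendant} shows that $\psi(x)$ does not depend on $C$. Hence $\psi$ is a continuous map on $\Omega$. Replacing $x$ by $\sigma^vx$ changes $z_C$ into $c(x,v)^{-1}z_C\chi(v)$, and $c_G(x,q_C)$ into $c_G(x,v)^{-1}c_G(x,q_C)$. Therefore
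\[
    c(x,v)=\psi(x)\,\pi\big(c_G(x,v),v\big)\,\psi(\sigma^vx)^{-1}.
\]

For uniqueness, suppose that $\pi$ and $\pi'$ give cohomologous cocycles, with transfer map $\psi$. Take $B_0=B(E,n)$ so large that it determines $\psi$ at its center. Since $c_G$ is known inside $B_0$, it also determines the value $g$ of $\psi$ at its lower left corner. So $\pi'$ and $g\pi g^{-1}$ agree on all elements
\[
    \big(h_B(q_C)^{-1}h_B(q_{C'}),\;q_{C'}-q_C\big),
\]
where $C,C'$ are copies of $B_0$ in a block $B$. It remains to see that these elements generate $G\times\Z^2$.

By Lemma~\ref{lem:distance}(ii), they include $(1,\delta e_1)$ for a set of $\delta$ of density one. The analogue for left sides, applied to a left edge block containing $B_0$, gives $(1,\delta e_2)$ for such a set. Thus they generate a group containing $\{1\}\times\Z^2$. Finally, by Lemma~\ref{lem:floor}, a sufficiently large block has copies of $B_0$ along the bottom of a corner cell and along the bottom of the island of any generator $a$. This gives an element $(a,v)$.
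\end{proof}

\section{Consequences}\label{sec:consequences}

Theorem~\ref{thm:A} follows by taking $G=1$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A trivial cocycle with values in $\Z^j$ stays at bounded distance from a homomorphism $\Z^2\to\Z^j$. This proves (iii).

(i) Let $f:X\to\R/\Z$ be continuous with $f(\sigma^vx)=f(x)+\langle\xi,v\rangle$. As $X$ is zero-dimensional, $f$ has a continuous lift $\tilde f:X\to\R$. The integer cocycle $\tilde f(x)+\langle\xi,v\rangle-\tilde f(\sigma^vx)$ stays at bounded distance from $\langle\xi,v\rangle$. So $\xi\in\Z^2$, and $f$ is constant by minimality.

Suppose that a configuration codes an orbit of a toral rotation, and let $Y$ be the closure of this orbit. Call $y\in Y$ generic if its orbit avoids the boundaries of the atoms relative to $Y$. Generic points form a residual set. The coding is continuous at these points, so their codings belong to $X$. Let $Z\subset Y\times X$ be the closure of the graph of the coding on generic points. It projects onto $X$.

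If $(y,x)$ and $(y+g,x)$ are in $Z$, then translating and passing to a limit shows that $y'$ and $y'+g$ have the same coding whenever both are generic. So $g$ belongs to the closed group $Y_0$ of translations of $Y$ that preserve $Z$. Thus $Z$ defines a factor map from $X$ onto the rotation $Y/Y_0$. This factor is a point, since $X$ has no nonconstant continuous eigenfunction. All generic points then have the same coding, which contradicts aperiodicity.

(ii) Let $f$ be locally constant and invariant under $\sigma^{e_1}$, and let $a$ be one of its values. Setting $c(x,e_1)=0$ and $c(x,e_2)=\mathbf{1}_{f(x)=a}$ defines an integer cocycle. The frequency of the rows on which $f=a$ is therefore an integer. It is positive by minimality, so $f$ takes only one value. The vertical case is symmetric.

(iv) By (ii), $q$ is constant. The labels define a cocycle in the affine group of $\R$, taken with the discrete topology. So translation by the sum of $j$ consecutive horizontal labels equals $\psi(x)\alpha^j\psi(\sigma^{je_1}x)^{-1}$, where $\alpha$ is affine and $\psi$ is locally constant. This forces the slope of $\alpha$ to be $\pm1$, so $\alpha^2$ is a translation, say by $2a_0$. The average along the row is then $a_0$ times the slope of $\psi(x)$. It is locally constant and invariant under $\sigma^{e_1}$, hence equal to a constant $a$ by (ii). Averaging $qt+\ell=b+r$ along a row gives $qa=a$.
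\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Theorem~\ref{thm:C}, including its uniqueness statement, all cocycles on $\Omega_\Tcal$ are trivial if and only if $G=1$. Whether a finite presentation defines the trivial group is undecidable, by the Adian--Rabin theorem \cite{Rab58}.
\end{proof}

\begin{remark}\label{rem:fp}\rm
If any subshift satisfies Theorem~\ref{thm:C}(ii) for a group $G$, then $G$ is finitely presented. Indeed, choose a window that determines the increments of $c_G$. Let $\Pi$ be the group with one generator for each pattern in this window around an edge, and with the relations \eqref{eq:tile} around the unit squares that occur. It is finitely presented and carries a tautological cocycle, which a homomorphism $\Pi\to G\times\Z^2$ sends to $(c_G(x,v),v)$. Existence in (ii) gives a homomorphism $G\times\Z^2\to\Pi$, and uniqueness makes the composite an inner automorphism of $G\times\Z^2$. So $G$ is a retract of a finitely presented group.
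\end{remark}

\section{Open questions}\label{sec:open}

Our set of tiles is very large, and we have not tried to reduce it. Our results say nothing about the other part of \cite[Question~1]{Lab24}, which asks for an arithmetic reading of particular small sets, above all the Jeandel--Rao tiles.

\begin{question}
What is the least number of Wang tiles defining a minimal aperiodic shift on which all cocycles are trivial?
\end{question}

Theorem~\ref{thm:C} realizes direct products with $\Z^2$. The equations of Kari and of the metallic mean tiles involve groups in which the translations do not commute with the rest.

\begin{question}
For which finitely presented groups $\Pi$ with a surjection onto $\Z^2$ is there a minimal aperiodic Wang shift whose cocycles are classified by the homomorphisms defined on $\Pi$?
\end{question}

Finally, Theorem~\ref{thm:B} rules out continuous eigenfunctions only.

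\begin{question}
Is the invariant measure of $\Omega$ weakly mixing? Is it mixing?
\end{question}

\end{document}
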